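# The full Mariño–Vafa formula by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou proved that the open Gromov–Witten invariants of the resolved conifold with a framed outer brane are given by quantum dimensions. We give a short proof from the definition of the invariants. It does not use the topological vertex and does not assume the value of any Hodge integral. In one framing, the relative threefold that defines the invariants is $\mathbb C^3$ blown up along two lines. The virtual class then pushes forward to a curve, which forces all invariants to vanish except those of two discs.

## 1. Introduction

The full Mariño–Vafa conjecture [OV, MV] identifies the open invariants of the resolved conifold with the coloured HOMFLY invariants of the framed unknot. It covers all genera, degrees, winding profiles and framings. The invariants are defined by relative stable maps [LS, LLLZ, FL]. The part of the conjecture of degree zero on the exceptional curve is the Mariño–Vafa formula for Hodge integrals, proved in [LLZ1, OP]. The full conjecture was proved by Zhou [Z1, Theorem 3.1].

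**Previous proofs.** Zhou starts from the topological vertex expression for the invariants. He evaluates it by an operator calculation from [Z2], which uses two-partition Hodge integrals. The shortest route I know in the literature evaluates the same expression with the Cauchy identity, following Iqbal and Kashani-Poor [IK]; see [T, §3.2] and the Appendix.

That evaluation takes only a few lines. The difficulty of both proofs lies in the theorem they quote, namely that the two-leg vertex computes the invariants. Its proof requires:

- the independence of torus weights and the gluing formula of [LLLZ];
- the two-partition Hodge integral formula [LLZ2], obtained by relative localization on a toric surface;
- as the initial condition for that formula, a skew Schur function identity for the Hopf link and the $\lambda_g$ integrals of [FP].

Other approaches to the vertex use Donaldson–Thomas theory [MOOP] or tropical gluing [DP]. Ekholm and Shende [ES] obtain the analogous formula for skein-valued curve counts, which have a different, analytic definition.

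**What is new.** The proof below needs none of the three items above. It uses only virtual localization, Mumford's relation, the description of rubber integrals by Hurwitz numbers, and the Cauchy identity. All four are already used in the proof through [LLLZ, LLZ2].

The new step is Lemma 1, a dimension count that treats all degrees at once. Because of it, we never compute the contribution of any map that covers the exceptional curve. It gives a geometric proof of the two-disc picture of Ooguri and Vafa [OV], which Zhou had recovered from the vertex by specializing torus weights [Z2].

The other two steps have known answers, and we prove both. Lemma 2 changes the framing by the method of Liu–Liu–Zhou [LLZ2, Liu]; compare [FL, §3.3]. Lemma 3 is the multiple cover formula for a disc [KL, LS], which we determine from a symmetry in degree two.

## 2. Definitions and statement

### Symmetric functions

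Put $q=e^{i\lambda}$, $[n]=q^{n/2}-q^{-n/2}$ and $Q=e^{-t}$. We use the standard notation $p_\mu$, $s_\mu$, $z_\mu$, $\ell(\mu)$ of [Mac]. The content and hook length of a box are $c(\square)$ and $h(\square)$, and $\kappa_\mu=2\sum_{\square\in\mu}c(\square)=-\kappa_{\mu^t}$. Define operators
$$Ks_\mu=\tfrac12\kappa_\mu s_\mu,\qquad \omega s_\mu=s_{\mu^t}.$$
Then $\omega p_\mu=(-1)^{|\mu|-\ell(\mu)}p_\mu$.

The quantum dimension $\dim_qR_\mu$ is the value of $s_\mu$ at
$$p_n=\frac{e^{nt/2}-e^{-nt/2}}{[n]}.\tag{1}$$
Indeed, at $e^{t/2}=q^{N/2}$ this value is the $U(N)$ character $s_\mu(q^{(N-1)/2},\dots,q^{(1-N)/2})$, and these specializations determine a Laurent polynomial in $e^{t/2}$. By the hook-content formula [Mac, I.3, Ex. 1],
$$\dim_qR_\mu=\prod_{\square\in\mu}\frac{e^{t/2}q^{c(\square)/2}-e^{-t/2}q^{-c(\square)/2}}{[h(\square)]}.$$

### The geometry

The resolved conifold $X$ is the small resolution of $\{xy=uv\}\subset\mathbb C^4$ on which $\zeta=v/x=y/u$ defines a map to $\mathbb P^1$. Let $E$ be the exceptional curve. Let $U\subset X$ be the chart $\mathbb C^3$ with coordinates $(x,u,\zeta)$.

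A framed brane on the $x$-axis is encoded by a partial compactification $Y_f=X\cup U'$, with $f\in\mathbb Z$. Here $U'=\mathbb C^3$ is glued to $X$ along $\{x\ne0\}$ by
$$x'=1/x,\qquad u'=x^fu,\qquad v'=x^{-f}v=x^{1-f}\zeta .$$
Let $D=\{x'=0\}\cong\mathbb C^2$, with origin $o$. The form $dx\wedge du\wedge dv/x$ shows that $K_{Y_f}+D=0$. The closure of the $x$-axis is a curve $C\cong\mathbb P^1$ meeting $D$ at $o$. The open set $U\cup U'$ is the total space of its normal bundle
$$N_C=\mathcal O(-f)\oplus\mathcal O(f-1).$$

The torus $T=(\mathbb C^*)^2$ scales $x,y,u,v$ with weights $w,-w,\varphi,-\varphi$. Put $\varphi_f=\varphi+fw$. The tangent weights are $(w,\varphi,-\varphi-w)$ at the origin of $U$ and $(-w,\varphi_f,-\varphi_f)$ at $o$. The only complete $T$-invariant curves are $C$ and $E$.

### The invariants

For $\mu\neq\emptyset$, let $M^f_{g,k,\mu}$ be the moduli space of connected genus $g$ relative stable maps to $(Y_f,D)$ of class $|\mu|C+kE$, with labelled contact points of orders $\mu_j$. Its virtual dimension is $\ell(\mu)$. Set
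$$N^f_{g,k,\mu}=\frac{\varphi_f^{\,\ell(\mu)}}{|\mathrm{Aut}\,\mu|}\int_{[M^f_{g,k,\mu}]^{\rm vir}}1,$$
where the integral is defined by localization to the compact $T$-fixed locus.

This is the definition of [LLLZ], as stated in [FL, §3.2]. At each contact point one inserts the equivariant class $\varphi_f$ of the line $\{u'=0\}\subset D$. A priori the result is a rational function of $\varphi/w$. Our proof will show that it is constant.

The brane with framing $a$ in [Z1] corresponds to $N_C=\mathcal O(-a-1)\oplus\mathcal O(a)$, and its invariants carry the sign $(-1)^{\ell(\mu)+(a+1)|\mu|}$. Zhou also considers a brane on the adjacent leg, the $u$-axis. The automorphism $x\leftrightarrow u$, $v\leftrightarrow y$ moves that leg to the $x$-axis and reverses the orientation of the toric diagram. This exchanges the roles of the two summands of $N_C$, so that $f=-a$ and the inserted class is $-\varphi_f$. The two families of open invariants are therefore
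$$F^{(a)}_{g;k;\mu}=(-1)^{\ell(\mu)+(a+1)|\mu|}N^{a+1}_{g,k,\mu},\qquad
\tilde F^{(a)}_{g;k;\mu}=(-1)^{(a+1)|\mu|}N^{-a}_{g,k,\mu}.$$
The Appendix confirms that these conventions agree exactly with the vertex sums of [Z1].

**Theorem** (full Mariño–Vafa formula). *For every $a\in\mathbb Z$,*
$$\exp\sum_{g,k\ge0,\ \mu\ne\emptyset}i^{\ell(\mu)}F^{(a)}_{g;k;\mu}\,\lambda^{2g-2+\ell(\mu)}e^{(|\mu|/2-k)t}p_\mu=\sum_\mu q^{(a+1)\kappa_\mu/2}\,\dim_qR_{\mu^t}\;s_\mu,$$
$$\exp\sum_{g,k\ge0,\ \mu\ne\emptyset}i^{\ell(\mu)}\tilde F^{(a)}_{g;k;\mu}\,\lambda^{2g-2+\ell(\mu)}e^{(|\mu|/2-k)t}p_\mu=\sum_\mu q^{a\kappa_\mu/2}\,\dim_qR_{\mu}\;s_\mu .$$

We have corrected two misprints in [Z1]. The exponent of $\lambda$ is $2g-2+\ell(\mu)$, as in [Z2], and the symbol $[n]_{e^t}$ there should contain $e^{\pm t/2}$ in place of $e^{\pm nt/2}$.

We work with the single series
$$Z_f=\exp\sum_{g,k\ge0,\ \mu\ne\emptyset}(-i)^{\ell(\mu)}(-1)^{f|\mu|}N^f_{g,k,\mu}\,\lambda^{2g-2+\ell(\mu)}Q^kp_\mu.\tag{2}$$
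The two left sides in the Theorem are $Z_{a+1}$ and $\omega Z_{-a}$, after the rescaling $p_n\mapsto e^{nt/2}p_n$.

### Standard tools

**(A) Virtual localization** for relative stable maps [Li, GP, GV]. We use the usual description of fixed loci and their virtual normal bundles, as in [Liu, LLLZ]. The factors we need are displayed in (4) and (6). As usual, the exponential in (2) is computed by moduli spaces of possibly disconnected maps in which every connected component has a contact point.

**(B) Mumford's relation** [Mu]. Let $\mathbb E$ be the Hodge bundle in genus $g$ and $\Lambda(s)=\sum_j(-1)^jc_j(\mathbb E)s^{g-j}$. Then $\Lambda(s)\Lambda(-s)=(-s^2)^g$.

**(C) Rubber integrals are Hurwitz numbers** ([LLZ2]; see [Liu, §5.2]). Let $R^r_{\nu\mu}$ be the space of possibly disconnected relative maps to $(\mathbb P^1,0,\infty)$ modulo scaling, with labelled profiles $\nu,\mu$. The source $\Sigma$ satisfies $r=\ell(\nu)+\ell(\mu)-2\chi(\mathcal O_\Sigma)\ge1$, and the virtual dimension is $r-1$. If $\psi$ is the cotangent class of the target at $0$, then
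$$\frac1{|\mathrm{Aut}\,\nu||\mathrm{Aut}\,\mu|}\int_{[R^r_{\nu\mu}]^{\rm vir}}\psi^{r-1}=\frac{H^r_{\nu\mu}}{r!}.$$
Here $H^r_{\nu\mu}$ is the disconnected double Hurwitz number with $r$ simple branch points. The classical character formula for these numbers reads $K^rp_\nu=\sum_\mu z_\nu H^r_{\nu\mu}\,p_\mu$.

**(D) The Cauchy identity** [Mac, I.4]. For any specialization $A$ of the ring of symmetric functions,
$$\exp\sum_{n\ge1}\frac{(-1)^{n-1}}n\,p_n(A)\,p_n=\sum_\mu s_{\mu^t}(A)\,s_\mu .$$

## 3. The dimension count

**Lemma 1.** *The invariants $N^0_{g,k,\mu}$ are rational numbers. They vanish unless $\mu=(n)$ has one part and $k\in\{0,n\}$. Moreover $N^0_{g,n,(n)}=-N^0_{g,0,(n)}$.*

*Proof.* In $\mathbb C^3$ with coordinates $(u,v,y)$, let
$$\Gamma=\{y=uv=0\}=L_u\cup L_v$$
be the union of the $u$-axis and the $v$-axis. The blow-up of $\mathbb C^3$ along $\Gamma$ has two charts,
$$\{xy=uv\}\qquad\text{and}\qquad\{y=x'uv\},\qquad x'=1/x .$$
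The first is the singular conifold, and the second is $U'$ for $f=0$. So $Y_0$ is this blow-up with its node resolved, and $D$ is the strict transform of the plane $y=0$.

In particular, $\pi=(u,v,y)\colon Y_0\to\mathbb C^3$ is projective and is an isomorphism away from $\Gamma$. Its fibres over $\Gamma\setminus0$ are projective lines. Over $L_u\setminus0$ they are the closures of $\{\zeta=0,\ u=\text{const}\}$, of class $C$. Over $L_v\setminus0$ they are the closures of $\{u=0,\ x\zeta=\text{const}\}$, of class $C+E$.

The map $\pi$ is constant on any connected complete curve, with value in $\Gamma$. This gives an equivariant morphism
$$\beta\colon M^0_{g,k,\mu}\to\mathbb C^3$$
with image in $\Gamma$. It is proper because $\pi$ is projective. Localized integration commutes with proper pushforward, so the invariant can be computed from
$$\beta_*[M^0_{g,k,\mu}]^{\rm vir}\in A^T_{\ell(\mu)}(\Gamma)_{\mathbb Q}.$$
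Since $\Gamma$ is a curve, this group is zero when $\ell(\mu)\ge2$.

For $\mu=(n)$ the class equals $m_u(k)[L_u]+m_v(k)[L_v]$ with rational coefficients. The two lines have tangent weights $\varphi$ and $-\varphi$, so
$$N^0_{g,k,(n)}=\varphi\left(\frac{m_u(k)}{\varphi}+\frac{m_v(k)}{-\varphi}\right)=m_u(k)-m_v(k).$$

The coefficients can be read off after forgetting the torus action and restricting to $\mathbb C^3\setminus0$. By the classes of the fibres, $m_u(k)=0$ unless $k=0$, and $m_v(k)=0$ unless $k=n$. Over $\mathbb C^3\setminus0$ the space $Y_0$ is the blow-up of $\Gamma$ itself, so the involution $u\leftrightarrow v$ lifts to it and preserves $D$. It exchanges the moduli spaces over the two punctured lines, together with their virtual classes. Hence $m_u(0)=m_v(n)$. ∎

## 4. Change of framing

Call a $T$-fixed relative map *simple* if its target is not expanded along $D$. Let $S_f$ be the contribution of the possibly disconnected simple maps to $Z_f$.

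**Lemma 2.** *We have*
$$Z_f=q^{(\varphi_f/w)K}S_f,\tag{3}$$
*and $S_f$ does not depend on $f$. Consequently $Z_f=q^{fK}Z_0$.*

*Proof.* A non-simple fixed map with profile $\mu$ is a simple map with some profile $\nu$, glued to a rubber map in $R^r_{\nu\mu}$ lying over $o\in D$. By (A), attaching the rubber multiplies the localization contribution of the simple map by
$$\frac{z_\nu\,e(T_oD)^{\ell(\nu)}}{|\mathrm{Aut}\,\nu||\mathrm{Aut}\,\mu|}\int_{[R^r_{\nu\mu}]^{\rm vir}}\frac{e(H^1(\mathcal O_\Sigma)\otimes T_oD)}{e(H^0(\mathcal O_\Sigma)\otimes T_oD)}\cdot\frac1{-w-\psi}.\tag{4}$$
The prefactor comes from gluing at the $\ell(\nu)$ nodes. The ratio of Euler classes accounts for the directions along $D$. The last factor comes from smoothing the target.

We have $e(T_oD)=-\varphi_f^2$, and by (B) the ratio of Euler classes is $(-\varphi_f^2)^{-\chi(\mathcal O_\Sigma)}$. By (C), the expression (4) therefore equals
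$$(-i\varphi_f)^{r+\ell(\nu)-\ell(\mu)}\,(-w)^{-r}\,\frac{z_\nu H^r_{\nu\mu}}{r!}.$$
Attaching the rubber also changes the insertions and the weights in (2) by the factor $(-i\varphi_f)^{\ell(\mu)-\ell(\nu)}\lambda^r$. Summing over all rubber maps, with $r=0$ standing for no rubber, thus replaces $p_\nu$ by
$$\sum_{r\ge0}\frac1{r!}\Big(\frac{i\lambda\varphi_f}{w}\Big)^r\sum_\mu z_\nu H^r_{\nu\mu}\,p_\mu=q^{(\varphi_f/w)K}p_\nu .$$
This proves (3).

A simple map consists of components mapping into $X$, together with one cover of $C$ for each contact point. These covers are totally ramified at both ends. So the simple fixed loci are the same for all $f$. By the normalization sequence, their contributions depend on $f$ only through the cohomology of $N_C$ on these covers.

Consider a cover of degree $n$, and put $\theta_j=\varphi+jw/n$, so that $\theta_{nf}=\varphi_f$. The cohomology of the pullback of $N_C$ has the following weights.

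| | $H^0$ | $H^1$ |
|---|---|---|
| $f\ge1$ | $-\theta_j$ for $n\le j\le nf$ | $\theta_j$ for $0<j<nf$ |
| $f\le0$ | $\theta_j$ for $nf\le j\le0$ | $-\theta_j$ for $nf<j<n$ |

Including the insertion $\varphi_f$ and the sign $(-1)^{nf}$ from (2), both rows give
$$(-1)^{nf}\varphi_f\,\frac{e(H^1)}{e(H^0)}=(-1)^{n-1}\theta_1\cdots\theta_{n-1}.\tag{5}$$
This does not depend on $f$, so $S_f=S_0$. The last assertion follows from $\varphi_f/w=\varphi/w+f$. ∎

## 5. The disc

**Lemma 3.** $\displaystyle Z_0=\exp\sum_{n\ge1}\frac{(-1)^{n-1}}n\,\frac{1-Q^n}{[n]}\,p_n .$

*Proof.* By Lemma 1 it suffices to find the numbers $N^0_{g,0,(n)}$.

*Dependence on $n$.* A connected simple map with $k=0$ consists of $\ell\ge1$ covers of $C$, attached to a point or to a contracted curve over the origin of $U$. The weight $\varphi$ enters its contribution only through the factors (5) and the vertex factor
$$\big(\varphi(-\varphi-w)\big)^{\ell-1}\Lambda(\varphi)\Lambda(-\varphi-w).$$
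These are polynomial in $\varphi$. So for $f=0$ and $Q=0$ we may put $\varphi=0$ in (3), and then only simple maps contribute. For $\mu=(n)$ there is a single simple fixed locus, which gives
$$N^0_{g,0,(n)}=\frac1n\cdot\frac{(-1)^{n-1}(n-1)!\,(w/n)^{n-1}}{n!\,(w/n)^n}\int_{\overline M_{g,1}}\frac{\Lambda(w)\Lambda(0)\Lambda(-w)}{w/n-\psi_1}.\tag{6}$$
Here $1/n$ accounts for the automorphisms of the cover. The numerator of the middle factor is (5), and its denominator comes from the moving sections of the pullback of $T_C(-o)$. For $g=0$ the integral is to be read as $w/n$.

By (B), equation (6) becomes
$$N^0_{g,0,(n)}=(-1)^{n-1}n^{2g-2}b_g,$$
where $b_0=1$ and $b_g=\int_{\overline M_{g,1}}c_g(\mathbb E)\psi_1^{2g-2}$ for $g\geq1$. Together with Lemma 1 this gives
$$Z_0=\exp\sum_{n\ge1}\frac{(-1)^{n-1}}n\,\alpha(n\lambda)(1-Q^n)\,p_n,\qquad \alpha(\lambda)=-i\sum_{g\ge0}b_g\lambda^{2g-1}.$$
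It remains to show that $\alpha(\lambda)=1/[1]$. This is a formula of [FP], but a symmetry gives it directly.

*The function $\alpha$.* Put $Q=0$. The invariants then depend only on the total space of $N_C$, which is $\mathcal O\oplus\mathcal O(-1)$ for $f=0$ and $\mathcal O(-1)\oplus\mathcal O$ for $f=1$. Exchanging the summands identifies these two spaces. It exchanges the two axes of $D$, whose classes are opposite. Hence $N^1_{g,0,\mu}=(-1)^{\ell(\mu)}N^0_{g,0,\mu}$, and Lemma 2 gives
$$q^KZ_0=Z_1=\omega Z_0\qquad\text{at }Q=0.$$

Write $\alpha_n=\alpha(n\lambda)$. The degree two part of $Z_0$ at $Q=0$ is
$$\tfrac12(\alpha_1^2-\alpha_2)\,s_{(2)}+\tfrac12(\alpha_1^2+\alpha_2)\,s_{(1,1)}.$$
Comparing coefficients of $s_{(2)}$ gives $q(\alpha_1^2-\alpha_2)=\alpha_1^2+\alpha_2$, that is, $[2]\alpha_2=([1]\alpha_1)^2$.

So the even power series $\gamma(\lambda)=[1]\alpha(\lambda)=1+O(\lambda^2)$ satisfies $\gamma(2\lambda)=\gamma(\lambda)^2$. Writing $\log\gamma=\sum_{m\ge2}\gamma_m\lambda^m$, we get $(2^m-2)\gamma_m=0$. Hence $\gamma=1$. ∎

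## 6. Proof of the Theorem

Rescale $p_n\mapsto e^{nt/2}p_n$. This commutes with $K$ and $\omega$. By Lemma 3 and the Cauchy identity for the specialization (1), the series $Z_0$ becomes $\sum_\mu\dim_qR_{\mu^t}\,s_\mu$. By Lemma 2, the series $Z_f$ becomes
$$\sum_\mu q^{f\kappa_\mu/2}\,\dim_qR_{\mu^t}\;s_\mu .$$
Taking $f=a+1$ gives the first identity. Taking $f=-a$, applying $\omega$ and using $\kappa_{\mu^t}=-\kappa_\mu$ gives the second. ∎

## Appendix. Agreement with the vertex sums

In [Z1] the numbers $F^{(a)}$ and $\tilde F^{(a)}$ are read off from vertex sums. We check that these sums have the values in the Theorem. This shows that our conventions match those of [Z1], and it proves the Theorem also when the sums are taken as the definition. The calculation is the standard one [IK, T] and is not used above.

Let $q^{\mu+\rho}=(q^{\mu_j-j+1/2})_{j\ge1}$, so that $p_n(q^\rho)=1/[n]$. The vertex weights are
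$$W_\mu=s_\mu(q^\rho)=\prod_{\square\in\mu}\frac{q^{c(\square)/2}}{[h(\square)]},\qquad W_{\mu\nu}=W_\mu\,s_\nu(q^{\mu+\rho}).$$
In particular $q^{-\kappa_\nu/2}W_\nu=W_{\nu^t}$. Put
$$V_\mu=\sum_\nu(-Q)^{|\nu|}W_{\mu\nu}W_{\nu^t}.$$
The factor $i^{\ell(\mu)}$ in the Theorem amounts to the substitution $p_n\mapsto ip_n$. After this substitution, the two normalized amplitudes of [Z1, §3.1] are
$$\sum_\mu q^{a\kappa_\mu/2}\,\frac{V_\mu}{V_\emptyset}\,s_\mu\qquad\text{and}\qquad\sum_\mu q^{(a+1)\kappa_\mu/2}\,\frac{V_{\mu^t}}{V_\emptyset}\,s_\mu.\tag{7}$$

By (D),
$$V_\mu=W_\mu\exp\Big(-\sum_{n\ge1}\frac{Q^n\,p_n(q^{\mu+\rho})}{n[n]}\Big).$$
Telescoping along the rows of $\mu$ gives $p_n(q^{\mu+\rho})-p_n(q^\rho)=[n]\sum_{\square\in\mu}q^{nc(\square)}$. Therefore
$$\frac{V_\mu}{V_\emptyset}=W_\mu\prod_{\square\in\mu}\big(1-Qq^{c(\square)}\big)=q^{\kappa_\mu/2}e^{-|\mu|t/2}\dim_qR_{\mu^t}.$$
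After the rescaling $p_n\mapsto e^{nt/2}p_n$, the two series (7) are the right sides of the Theorem.
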